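\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\les}{\lesssim}
\newcommand{\lanx}{\langle x\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\tm}{\theta_{\max}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Optimal decay for the fKdV equation]{Optimal decay of solutions for the negative fractional KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which solutions of $\p_tu-\p_xD^{a+1}u+u\p_xu=0$ propagate the weight $|x|^\theta$ in $L^2(\R)$, for every dispersion $a<-2$, every $\theta>0$ and every Sobolev regularity $s>\frac32$. The criterion is a condition on the low frequencies of the initial datum. It is linear for $\theta<\frac{1+2a}{2(1+a)}$ and nonlinear from that value on, and the Cauchy problem is locally well-posed on the set of data that satisfy it. Nonzero solutions propagating the weight exist exactly for $\theta<-a-\frac12$, unless $a$ is an odd integer, in which case there are nonzero Schwartz solutions. We also obtain a two-time unique continuation principle with optimal exponents, and we show that the regularity threshold $\frac32$ cannot be lowered.
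\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions of the initial value problem (IVP) for the fractional KdV equation (fKdV)
\begin{equation}\label{ivp}
\begin{cases}
\p_tu-\p_xD^{a+1}u+u\p_xu=0,\quad x,t\in\R,\quad a<-2,\\
u(x,0)=\phi(x).
\end{cases}
\end{equation}
Here $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and $D^b$ is the Fourier multiplier with symbol $|\xi|^b$. We ask which data produce a solution that stays in $L^2_\theta:=L^2(\lanx^{2\theta}dx)$, where $\lanx=(1+x^2)^{1/2}$. Previous work can be sorted by the value of $a$.

$\bullet$ \emph{Dispersion $0\le a<1$}. For the Benjamin--Ono equation and its dispersion generalized version, the limiting weight is $\theta=\frac72+a$; see \cite{Iorio,FP,FLP}. The relation between decay and regularity has recently been studied in \cite{FRR,FLMPRR}.

$\bullet$ \emph{Dispersion $-2\le a<0$, $a\ne-1$}. This range includes the Burgers--Hilbert equation. Persistence and unique continuation, with the same limit $\frac72+a$, are treated in \cite{Riano}.

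$\bullet$ \emph{Dispersion $-\frac52<a<-2$}. The symbol of the linear part is now unbounded at the origin. This case was studied by Cunha, Ria\~no and Pastor \cite{CRP}. Their paper is the closest to ours and is described below.

$\bullet$ \emph{Dispersion $a=-3$}. Up to a change of signs, \eqref{ivp} is the reduced Ostrovsky equation, which is locally well-posed in $H^s(\R)$ for $s>\frac32$ \cite{SSK}. Constraints at zero frequency for related models are discussed in \cite{Horikis,MST}.

Throughout the paper we write
\begin{equation*}
\gamma=-(1+a)>1,\qquad \beta=\gamma-1>0,\qquad \omega(\xi)=\xi|\xi|^{1+a}=\operatorname{sgn}(\xi)|\xi|^{-\beta},
\end{equation*}
and $\|\cdot\|$ is the norm of $L^2(\R)$. Two exponents govern the results:
\begin{equation*}
\theta_c=\frac{1+2a}{2(1+a)}=1+\frac1{2\gamma},\qquad
\tm=\begin{cases}-a-\frac12=\gamma+\frac12,& \gamma\notin2\mathbb N,\\ \infty,&\gamma\in2\mathbb N.\end{cases}
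\end{equation*}
Note that $\theta_c<\tm$, and that $\gamma\in2\mathbb N$ means that $a$ is an odd integer. The spaces used in \cite{CRP} are
\begin{gather*}
H^s_{a,\theta}=H^s\cap\dot H^{-\gamma\theta},\qquad Z^{a,\theta}_{s,r}=H^s_{a,\theta}\cap L^2_r,\\
\mathcal Z^{a,\theta}_{s,r}=\{f\in Z^{a,\theta}_{s,r}:\ |x|^{\theta-1}D^{-\gamma}f,\ D^{-\gamma(\theta-1)}(xf)\in L^2\},
\end{gather*}
with their natural norms. For $-\frac52<a<-2$, the main result of that paper \cite[Theorem 1.1]{CRP} has three parts. It gives local well-posedness in $Z^{a,\widetilde\theta}_{s,\theta}$, $\widetilde\theta=\max\{\theta,\beta/\gamma\}$, for $0<\theta\le1$ and $s>\frac32$. It gives local well-posedness in $\mathcal Z^{a,\theta}_{s,\theta}$ for $1<\theta<\frac3{2\gamma}$, under a further lower bound on $s$. For $\frac3{2\gamma}\le\theta<\theta_c$, it shows that data in $\mathcal Z^{a,\theta}_{s,\theta}$ give solutions that are bounded in $L^2_\theta$, provided $s>2$ and $s\ge-\frac{9+6a}{2(5+2a)}$. Well-posedness in this last range is left open there. So is well-posedness in $H^s_{a,\theta}$ for $\theta\notin[\frac\beta\gamma,\frac3{2\gamma})$, and the case $s\le\frac32$.

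Solutions are understood in the sense of Duhamel's formula. For $s>\frac32$, every $\phi\in H^s$ generates a unique maximal solution $u\in C(I_\phi;H^s)$, and the mass $\|u(t)\|^2$ is conserved (Lemma \ref{existence}). Well-posedness in a metric space $X\subset H^s$ is meant in Kato's sense: the solution is a continuous curve in $X$ and depends continuously on $\phi\in X$. In our positive results this holds on every compact subinterval of $I_\phi$. Our first theorem settles the question on the scale $Z^{a,\theta}_{s,r}$.

\begin{theorem}\label{thmZ}
Let $a<-2$, $s>\frac32$, $\theta>0$ and $r\ge0$. The IVP \eqref{ivp} is locally well-posed in $Z^{a,\theta}_{s,r}$ if and only if
\[
r\le\theta<\theta_c .
\]
In particular, it is locally well-posed in $H^s_{a,\theta}$ if and only if $\theta<\theta_c$. For $1<\theta<\theta_c$, the spaces $\mathcal Z^{a,\theta}_{s,\theta}$ and $Z^{a,\theta}_{s,\theta}$ coincide, with equivalent norms.
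\end{theorem}

Weights $\theta\ge\theta_c$ can still be propagated, but the admissible data no longer form a linear space. To describe them, set $\delta=\min\{1,\beta\}$ and, for $\nu>0$,
\[
K_\nu=\{k\in\{0,1,2,\dots\}:\ \gamma+k\beta+\tfrac12\le\nu\}.
\]
This set is empty when $\nu<\gamma+\frac12=\gamma\theta_c$. If $u$ is the solution with datum $\phi$, put
\begin{equation}\label{Lambda}
\Lambda_\nu\phi(\xi)=|\xi|^{-\nu}\Big(\widehat\phi(\xi)-\frac{|\xi|^\gamma}{2}\sum_{k\in K_\nu}\frac{\p_t^k\widehat{u^2}(\xi,0)}{(i\omega(\xi))^k}\Big),\qquad|\xi|<1 .
\end{equation}
Every $\phi\in H^s$ is declared \emph{compatible of order $\nu$} when $\nu\le0$. For $\nu>0$, we call $\phi$ compatible of order $\nu$ if it is compatible of order $\nu-\delta$ and $\Lambda_\nu\phi\in L^2(-1,1)$. The first requirement guarantees that the derivatives in \eqref{Lambda} exist (Proposition \ref{propagation}); Remark \ref{recursion} explains how to compute them from $\phi$. We define
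\[
\M^s_\theta=\{\phi\in H^s\cap L^2_\theta:\ \phi\text{ is compatible of order }\gamma\theta\},
\]
with the distance
\[
d(\phi,\psi)=\|\phi-\psi\|_{H^s}+\|\phi-\psi\|_{L^2_\theta}+\sum_{0\le j<\gamma\theta/\delta}\|\Lambda_{\gamma\theta-j\delta}\phi-\Lambda_{\gamma\theta-j\delta}\psi\|_{L^2(-1,1)} .
\]
For $\theta<\theta_c$ this is the space $Z^{a,\theta}_{s,\theta}$. The following is our main result.

\begin{theorem}\label{main}
Let $a<-2$, $s>\frac32$ and $\theta>0$.
\begin{itemize}
\item[(i)] For $\phi\in H^s$, with maximal solution $u$, the following are equivalent:
\begin{itemize}
\item[(a)] $u(t_1),u(t_2)\in L^2_\theta$ for two different times $t_1,t_2\in I_\phi$;
\item[(b)] $u\in C(I_\phi;L^2_\theta)$;
\item[(c)] $\phi\in\M^s_\theta$.
\end{itemize}
\item[(ii)] The IVP \eqref{ivp} is locally well-posed in $\M^s_\theta$.
\item[(iii)] If $\theta\ge\tm$, then $\M^s_\theta=\{0\}$. On the other hand, $H^\infty\cap\bigcap_{\theta<\tm}\M^s_\theta$ is dense in $H^s$.
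\item[(iv)] Suppose that $a\ge-\frac52$ or that $\theta<1+\frac3{2\gamma}$. Then $\phi\in\M^s_\theta$ if and only if $\phi\in H^s\cap L^2_\theta$ and
\begin{equation}\label{explicit}
\int_{-1}^1\Big|\widehat\phi(\xi)-\tfrac12\|\phi\|^2|\xi|^\gamma\Big|^2\frac{d\xi}{|\xi|^{2\gamma\theta}}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
(a) For $-\frac52\le a<-2$, the single condition \eqref{explicit} decides persistence for every weight. Consider, for instance, $\widehat\phi(\xi)=c|\xi|^\gamma e^{-\xi^2}$ with $c\in\R\setminus\{0\}$. Exactly one value of $c$ satisfies $c=\frac12\|\phi\|^2$. For that value the solution propagates precisely the weights $\theta<\tm$. For every other value it propagates precisely the weights $\theta<\theta_c$.

(b) By (i) and (iii), nonzero solutions in the Schwartz class exist if and only if $a$ is an odd integer.
\end{remark}

Let us outline the proof. Waves of frequency $\lambda\ll1$ travel at speed $\sim\lambda^{-\gamma}$, so a free wave keeps the weight $|x|^\theta$ only if it lies in $\dot H^{-\gamma\theta}$. For small weights this was found in \cite{CRP}. The same waves oscillate rapidly in time. Their response to a source that is regular in time therefore contains a part that does not propagate, namely the sum in \eqref{Lambda}, and only the remainder has to lie in $\dot H^{-\gamma\theta}$. The first term of the sum behaves like $\frac12\|\phi\|^2|\xi|^\gamma$, and its singularity at $\xi=0$ produces $\tm$. The main difficulty is that the source $u^2$ must be differentiated in time as often as the weight demands, while $u$ is only in $H^s$. We prove that the low frequencies of $u^2$ are as regular in time as those of $u$, with no loss of spatial derivatives (Lemma \ref{timereg}).

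Several ideas come from elsewhere. An integration in time based on mass conservation already appears in \cite{CRP}. Conditions such as \eqref{Lambda} are in the spirit of Kreiss's bounded derivative principle \cite{Kreiss}. Lemma \ref{timereg} adapts the observation that particle trajectories of a fluid are smoother in time than the velocity field \cite{Chemin,CVW}. To construct compatible data we switch on the nonlinearity gradually, as in the method of optimal balance \cite{VD,GMO}.

We also obtain the following unique continuation principle (UCP).

\begin{proposition}\label{ucp}
Suppose that $a<-2$ is not an odd integer and that $s>\frac32$. Let $u\in C(I;H^s)$ solve the equation in \eqref{ivp}. If
\[
u(t_1)\in L^2_{\theta_c}\quad\text{and}\quad u(t_2)\in L^2_{\tm}
\]
for two different times $t_1,t_2\in I$, then $u\equiv0$. The statement is false if either exponent is lowered.
\end{proposition}

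Finally, the hypothesis $s>\frac32$ cannot be relaxed to $s\ge\frac32$ or to a lower threshold.

\begin{proposition}\label{inflation}
Let $a<-2$, $1\le s\le\frac32$, $\theta>0$ and $r\ge0$. There are Schwartz data $\phi_n\to0$ in $Z^{a,\theta}_{s,r}$ and times $t_n\to0^+$ such that the smooth solutions $u_n$ exist on $[0,t_n]$ and $\|u_n(t_n)\|_{H^s}\to\infty$.
\end{proposition}

\begin{remark}
(a) In \cite{CRP}, $\theta_c$ is described as the maximal decay that solutions propagate. The UCP on which that description rests, \cite[Proposition 1.6]{CRP}, assumes among other things that $u(t_1)\in\dot H^{-\gamma\theta_c}$. Our results agree with that UCP. They show, however, that the maximal rate among all solutions is the larger number $\tm$. Both exponents tend to $\frac32$ as $a\to-2$, which matches the limit $\frac72+a$.

(b) Theorem 1.4 of \cite{CRP} obtains necessary conditions for $\theta\le1$, and an equivalence between two pairs of conditions for $1<\theta<\theta_c$. It assumes decay on a whole time interval. By Theorems \ref{thmZ} and \ref{main}, decay at two times already implies all of those conditions.

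(c) Proposition \ref{inflation} uses the small dispersion method of \cite{CCT}. Hur \cite{Hur} applied that method to fKdV with $-2\le a<-\frac43$.
\end{remark}

Section \ref{prelim} contains the notation and the linear estimates. In Section \ref{persist} we prove that compatibility and weights are propagated, and we construct compatible data. Section \ref{unique} proves the converse statements and completes the proofs of Theorems \ref{thmZ} and \ref{main} and Proposition \ref{ucp}. The appendix deals with the local theory in $H^s$ and with Proposition \ref{inflation}.

\section{Notation and Preliminaries}\label{prelim}

We write $A\les B$ if $A\le CB$, and $A\sim B$ if $A\les B\les A$. Constants may depend on $a$, on the exponents involved and on the compact time interval $I$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. We denote by $\mathcal S_0$ the space of real Schwartz functions whose spectrum is a compact subset of $\R\setminus\{0\}$; it is dense in every $H^s$. The operators $L=\p_xD^{a+1}$ and $U(t)=e^{tL}$ have symbols $i\omega$ and $e^{it\omega}$. We set
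\[
L^1_\theta=L^1(\lanx^\theta dx),\qquad Y_\theta=L^2_\theta\cap\dot H^{-\gamma\theta},\qquad \lanx_n=\min\{\lanx,n\},
\]
and we let $\|f\|_{\ge R}$ be the norm of $f$ in $L^2(\{|x|\ge R\})$.

Fix an even $p\in C_0^\infty(\R)$ with $0\le p\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $q(\xi)=p(\xi)-p(2\xi)$. The multipliers with symbols $p(\xi/\lambda)$ and $q(\xi/\lambda)$ are $P_\lambda$ and $Q_\lambda$, and $P=P_1$. In sums, $\lambda$ runs over $1,\frac12,\frac14,\dots$, and $R$ stands for $\lambda^{-\gamma}$. For fixed $c,\theta>0$, uniformly in $1\le n\le\infty$,
\begin{equation}\label{dyadic}
\begin{aligned}
\|\lanx_n^\theta f\|^2&\sim\|f\|^2+\sum_{R\le n}R^{2\theta}\|f\|_{\ge cR}^2,\\
\|f\|^2+\|D^{-\gamma\theta}f\|^2&\sim\|f\|^2+\sum_\lambda R^{2\theta}\|P_\lambda f\|^2\sim\|f\|^2+\sum_\lambda R^{2\theta}\|Q_\lambda f\|^2 .
\end{aligned}
\end{equation}
If $b$ is smooth away from the origin and homogeneous of degree $d$, then $\|b\,q(\cdot/\lambda)\|_{H^\theta}\les\lambda^{d+1/2-\theta}$. Hence
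\begin{equation}\label{homog}
bp\in H^\theta\quad\text{whenever}\quad0\le\theta<d+\tfrac12 .
\end{equation}

Let $B$ be a Banach space and $\rho=m+\alpha$, with $m\ge0$ an integer and $0<\alpha\le1$. Then $C^\rho(I;B)$ denotes the H\"older space $C^{m,\alpha}(I;B)$, and $C^0=C$. We use three standard facts; see \cite[Appendix A]{Hormander}. Continuous bilinear maps preserve $C^\rho$. If $g$ ranges over a bounded subset of $C^\rho(I)$, then $\|\Phi\circ g\|_{C^\rho}$ is controlled by the first $m+1$ derivatives of $\Phi$, together with $\Phi$ itself, on the range of $g$. Finally,
\begin{equation}\label{interp}
\|g\|_{C^{(1-\tau)\rho_0+\tau\rho_1}}\les\|g\|_{C^{\rho_0}}^{1-\tau}\|g\|_{C^{\rho_1}}^\tau,\qquad0\le\tau\le1 .
\end{equation}
By Taylor's formula, pointwise H\"older bounds give vector-valued ones for $\rho>0$. Thus $\|g(\xi,\cdot)\|_{C^\rho(I)}\in L^2_\xi$ implies $g\in C^\rho(I;L^2)$. Likewise, by Schur's test, a bound
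\begin{equation}\label{schur}
\|\Gamma(y,z,\cdot)\|_{C^\rho(I)}\le\kappa(y-z),\qquad\kappa\in L^1(\R),
\end{equation}
implies that the operators with kernel $\Gamma(y,z,t)$ form a $C^\rho$ family of bounded operators on each of $L^1$, $L^2$ and $L^\infty$.

\subsection{Weighted estimates for the linear group}

\begin{lemma}\label{linear}
Let $\theta>0$ and $T>0$.
\begin{itemize}
\item[(i)] Uniformly in $|t|\le T$ and $1\le n\le\infty$,
\[
\|\lanx_n^\theta U(t)f\|\les\|\lanx_n^\theta f\|+\|D^{-\gamma\theta}f\|.
\]
Moreover, $U(t)$ is a strongly continuous group on $Y_\theta$.
\item[(ii)] Let $t\ne0$ and $f\in L^2_\theta$. If $U(t)f=f_1+f_2$ with $f_1\in L^2_\theta$ and $f_2\in L^2\cap\dot H^{-\gamma\theta}$, then $f\in\dot H^{-\gamma\theta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Below, $N$ is an arbitrarily large number that may change from line to line. For $j=1,2$, the convolution kernel of $U(t)Q_\lambda^j$ is
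\[
\Gamma_{\lambda,j}(x)=\frac\lambda{2\pi}\int e^{i\lambda(x\eta+tR\omega(\eta))}q(\eta)^j\,d\eta .
\]
The derivative of the phase is $\lambda(x-\beta tR|\eta|^{-\gamma})$, and $\frac12\le|\eta|\le2$ on the support of $q$. Let $A=1+2^{\gamma+1}\beta T$ and $c=2^{-\gamma-2}\beta|t|$. If $|x|\ge AR$, this derivative has size $\lambda|x|\ge|x|^{\beta/\gamma}$. If $t\ne0$ and $|x|\le2cR$, it has size $\lambda R=\lambda^{-\beta}$. In both cases the higher derivatives are bounded by a constant times the same quantity. Repeated integration by parts gives
\begin{equation}\label{kernel}
|\Gamma_{\lambda,j}(x)|\les\lambda|x|^{-N}\ \ (|x|\ge AR),\qquad|\Gamma_{\lambda,j}(x)|\les_t\lambda^N\ \ (|x|\le2cR).
\end{equation}

(i) All derivatives of positive order of $e^{it\omega}(1-p)$ are integrable, so the kernel of $U(t)(1-P)$ is $O(|x|^{-N})$ for $|x|\ge1$. Since $P-P_\lambda=\sum_{\lambda<\lambda'\le1}Q_{\lambda'}$, the kernel of $U(t)(1-P_\lambda)$ is $O(|x|^{-N})$ for $|x|\ge AR$. Decomposing
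\[
f=P_\lambda f+(1-P_\lambda)(\mathbf 1_{|x|\ge R}f)+(1-P_\lambda)(\mathbf 1_{|x|<R}f),
\]
we obtain
\begin{equation}\label{tail}
\|U(t)f\|_{\ge(A+1)R}\le\|P_\lambda f\|+\|f\|_{\ge R}+C\lambda^N\|f\| .
\end{equation}
The estimate follows from \eqref{dyadic}. The right side of \eqref{tail} does not depend on $t$, so dominated convergence in \eqref{dyadic} gives strong continuity.

(ii) Write $f=f'+f''$ and $f_1=f_1'+f_1''$, where $f',f_1'$ are the restrictions to $|x|<cR$. Let $g=Q_\lambda U(t)f$, $g_0=U(t)Q_\lambda f''$ and $g_1=Q_\lambda(f_1''+f_2)$. By \eqref{kernel},
\[
|(g-g_0,g-g_1)_{L^2}|=|(U(t)Q_\lambda^2f',f_1')_{L^2}|\les\lambda^N\|f\|\|f_1\| .
\]
Expanding the inner product, we find
\[
\|Q_\lambda f\|^2=\|g\|^2\les\|f\|_{\ge cR}^2+\|f_1\|_{\ge cR}^2+\|Q_\lambda f_2\|^2+\lambda^N\|f\|\|f_1\| .
\]
Now multiply by $R^{2\theta}$, sum, and use \eqref{dyadic}.
\end{proof}

The next lemma proves the last assertion of Theorem \ref{thmZ}, since $\theta_c<2$.

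\begin{lemma}\label{samespace}
If $1<\theta<2$, then $\||x|^{\theta-1}D^{-\gamma}f\|+\|D^{-\gamma(\theta-1)}(xf)\|\les\|f\|_{Y_\theta}$.
\end{lemma}

\begin{proof}
The operator $D^{-\gamma}(1-P_\lambda)$ has norm at most $R$ on $L^2$. By scaling, its kernel is $O(R\lambda(\lambda|x|)^{-N})$, hence $O(|x|^{-N})$ for every $N$ when $|x|\ge R$. As in \eqref{tail},
\[
\|D^{-\gamma}f\|_{\ge2R}\les\|D^{-\gamma}P_\lambda f\|+R\|f\|_{\ge R}+\lambda^N\|f\| .
\]
Next let $\zeta=p^\vee/p^\vee(0)$. The spectrum of $x\zeta(x/R)$ lies in $[-2\lambda,2\lambda]$, so $P_\lambda(x\zeta(x/R)f)=P_\lambda(x\zeta(x/R)P_{4\lambda}f)$. Therefore
\[
\|P_\lambda(xf)\|\les R\|P_{4\lambda}f\|+\|x\min\{1,|x|/R\}f\| .
\]
Square both inequalities, multiply by $R^{2\theta-2}$ and sum. We conclude by \eqref{dyadic} and the bound $\sum_\lambda R^{2\theta-2}\min\{1,x^2/R^2\}\les\lanx^{2\theta-2}$.
\end{proof}

\section{Persistence results in weighted spaces}\label{persist}

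From now on $s>\frac32$, except in the proof of Proposition \ref{inflation}. To construct compatible data we will need the slightly more general equation
\begin{equation}\label{ramp}
\p_tu=Lu-\chi(t)u\p_xu,\qquad\chi\in C^\infty(\R;[0,1]).
\end{equation}
Constants may depend on $\chi$ unless we say otherwise. The following lemma is proved in the appendix.

\begin{lemma}\label{existence}
For $\phi\in H^s$ and $t_0\in\R$, equation \eqref{ramp} has a unique maximal solution, continuous with values in $H^s$, such that $u(t_0)=\phi$. It exists and satisfies $\|u(t)\|_{H^s}\le2\|\phi\|_{H^s}$ for $|t-t_0|\le c_s\|\phi\|_{H^s}^{-1}$, where $c_s$ is independent of $\chi$. The norm $\|u(t)\|$ is constant. If $\phi\in H^m$, $m>s$, then $u$ is continuous in $H^m$ on its whole lifespan. If $\phi_n\to\phi$ in $H^s$ and $I\ni t_0$ is a compact subinterval of the lifespan of $u$, then the solutions $u_n$ exist on $I$ for large $n$ and converge to $u$ in $C(I;H^s)$.
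\end{lemma}

Let $u\in C(I;H^s)$ solve \eqref{ramp} on a compact interval $I$. We set
\[
G=\tfrac12\chi P(u^2),\qquad
\Lambda_\nu[u](t)=|\xi|^{-\nu}\Big(\widehat u(\xi,t)-|\xi|^\gamma\sum_{k\in K_\nu}(i\omega)^{-k}\p_t^k\widehat G(\xi,t)\Big),\quad|\xi|<1 .
\]
Compatibility of $u$ \emph{at time $t$} is defined as in the introduction, with $\Lambda_\nu[u](t)$ in place of $\Lambda_\nu\phi$. If $\chi=1$ near $t$, then $\Lambda_\nu[u](t)=\Lambda_\nu(u(t))$ by uniqueness. Note that
\begin{equation}\label{loweq}
\p_tPu=LPu-\p_xG .
\end{equation}

\subsection{Time regularity of the nonlinear term}

\begin{lemma}\label{timereg}
Let $\sigma>0$. If $Pu\in C^\sigma(I;L^2)$, then $G\in C^\sigma(I;L^1)$. Its norm is bounded in terms of $\|u\|_{C(I;H^s)}$ and $\|Pu\|_{C^\sigma(I;L^2)}$.
\end{lemma}

\begin{proof}
Fix $t_0\in I$, and let $X(y,t)$ solve $\p_tX=\chi(t)u(X,t)$ with $X(y,t_0)=y$. Write $f^\sharp(y,t)=f(X(y,t),t)$. Since $u$ and $\p_xu$ are bounded and continuous, $X(\cdot,t)$ is a $C^1$ diffeomorphism and
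\begin{equation}\label{flow}
X-y=\int_{t_0}^t\chi u^\sharp\,d\tau,\qquad X_y=\exp\int_{t_0}^t\chi(\p_xu)^\sharp\,d\tau\in[C^{-1},C].
\end{equation}
Let $B=L^2\cap L^\infty$ and $\mathcal A^\rho=\{f:f^\sharp\in C^\rho(I;B)\}$. This is an algebra, stable under multiplication by $\chi$. We have $C(I;H^{s-1})\subset\mathcal A^0$, by the embedding $H^{s-1}\subset B$ and the density of $C_0^\infty$. In particular $u,\p_xu\in\mathcal A^0$. We claim that
\begin{equation}\label{step}
u,\p_xu\in\mathcal A^\rho\quad\Longrightarrow\quad u,\p_xu\in\mathcal A^{\min\{\sigma,\rho+1\}} .
\end{equation}
Assume the left side. By \eqref{flow}, the functions $X-y$, $X_y$ and $1/X_y$ belong to $C^{\rho+1}(I;L^\infty)$.

\smallskip
\underline{\bf Step 1: convolutions.} Call $\Gamma\in C^\infty(\R\setminus\{0\})$ \emph{admissible} if $|x^l\Gamma^{(l)}(x)|\le\kappa_l(|x|)$ for every $l\ge0$, where $\kappa_l$ is nonincreasing and integrable on $(0,\infty)$. Schwartz functions are admissible. So is the kernel $\Gamma_0$ of $(1-P)L$. Indeed, $\Gamma_0(x)=\sum_{j\ge1}2^{j(1-\beta)}\Psi(2^jx)$ with $\Psi=(i\omega q)^\vee$, and we may take $\kappa_l(x)=C_l\sum_{j\ge1}2^{j(1-\beta)}\langle2^jx\rangle^{-2}$. This is integrable because $\beta>0$.

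Convolution with an admissible $\Gamma$ preserves $\mathcal A^\rho$. To see this, write
\[
(\Gamma*f)^\sharp(y,t)=\int\Gamma\big((y-z)e(y,z,t)\big)X_y(z,t)f^\sharp(z,t)\,dz,
\]
where $e(y,z,t)=\int_0^1X_y(z+\tau(y-z),t)\,d\tau$. The function $e$ takes values in $[C^{-1},C]$ and is bounded in $C^{\rho+1}(I)$ uniformly in $y,z$. On that range, the $l$-th derivative of $e\mapsto\Gamma((y-z)e)$ is at most $C^l\kappa_l(|y-z|/C)$. Thus \eqref{schur} holds with exponent $\rho+1$, which proves the assertion.

\smallskip
\underline{\bf Step 2: low frequencies.} Let $\ell=Pu$. By Bernstein's inequality, $\ell,\p_x\ell\in C^\sigma(I;B)$. If $\Gamma$ is the kernel of $P_2$, then $\ell=\Gamma*\ell$, so
\[
\ell^\sharp(y,t)=\int\Gamma(X(y,t)-z)\ell(z,t)\,dz ,
\]
and the same formula holds for $\p_x\ell$. Since $\Gamma$ is a Schwartz function, this kernel satisfies \eqref{schur} with exponent $\rho+1$. Hence $\ell,\p_x\ell\in\mathcal A^{\min\{\sigma,\rho+1\}}$.

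\smallskip
\underline{\bf Step 3: high frequencies.} The function $h=(1-P)u$ belongs to $C^1(I;H^{s-1})\cap C(I;H^s)$, so it is $C^1$ in $(x,t)$. It satisfies
\[
\p_th+\chi u\p_xh=f:=\Gamma_0*u+\chi P(u\p_xu)-\chi u\p_x\ell .
\]
Here $f\in C(I;H^s)$, and
\[
\p_xf=\Gamma_0*\p_xu+\chi\p_xP(u\p_xu)-\chi\p_xu\,\p_x\ell-\chi u\p_x^2\ell .
\]
Both $f$ and $\p_xf$ are built from $u$ and $\p_xu$ by products and admissible convolutions. They therefore lie in $\mathcal A^\rho$. Integrating along the flow and then differentiating in $y$, we get
\begin{equation}\label{lagr}
h^\sharp(t)=h(t_0)+\int_{t_0}^tf^\sharp\,d\tau,\qquad X_y(\p_xh)^\sharp(t)=\p_xh(t_0)+\int_{t_0}^tX_y(\p_xf)^\sharp\,d\tau .
\end{equation}
Thus $h,\p_xh\in\mathcal A^{\rho+1}$, and \eqref{step} follows.

\smallskip
After finitely many applications of \eqref{step} we have $u,\p_xu\in\mathcal A^\sigma$. Finally,
\[
G(x,t)=\frac{\chi(t)}2\int p^\vee(x-X(y,t))\,u^\sharp(y,t)^2X_y(y,t)\,dy .
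\]
Here $(u^\sharp)^2X_y\in C^\sigma(I;L^1)$, and the kernel satisfies \eqref{schur} with exponent $\sigma$. So $G\in C^\sigma(I;L^1)$. Every bound above depends only on the stated norms.
\end{proof}

\subsection{A particular solution of the low-frequency equation}

\begin{lemma}\label{forced}
Fix $\sigma\ge0$. To each $G\in C^\sigma(I;L^1)$ with spectrum in $[-2,2]$ one can assign, linearly in $G$, a solution $v\in C(I;L^2)$ of $\p_tv=Lv-\p_xG$ with spectrum in $[-2,2]$ and with the following properties. We write $\|G\|_\sigma=\|G\|_{C^\sigma(I;L^1)}$.
\begin{itemize}
\item[(i)] Let $0<\nu<\sigma\beta+\frac32$. Then $k+1<\sigma$ for all $k\in K_\nu$, and
\[
E_\nu(\xi,t):=|\xi|^{-\nu}\Big(\widehat v-|\xi|^\gamma\sum_{k\in K_\nu}(i\omega)^{-k}\p_t^k\widehat G\Big)
\]
belongs to $C(I;L^2(-1,1))$, with norm $\les\|G\|_\sigma$.
\item[(ii)] If $\sigma\beta<\nu\le\sigma\beta+\delta$, then $\|v\|_{C^{\nu/\beta}(I;L^2)}\les\|G\|_\sigma$.
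\item[(iii)] If $0<\theta<\tm$, $\gamma\theta<\sigma\beta+\frac32$ and $G\in C(I;L^1_\theta)$, then $v\in C(I;L^2_\theta)$, with norm $\les\|G\|_\sigma+\|G\|_{C(I;L^1_\theta)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By a reflection of sufficiently high order and a cutoff, we extend $G$ to $t\in\R$, with support in a fixed compact interval. The extension is linear and acts only in $t$. It preserves the spectrum and is bounded in both norms appearing in the statement. Define
\[
\mathcal If(t)=-\int_{-\infty}^tU(t-\tau)f(\tau)\,d\tau,\qquad v=\mathcal I\p_xG .
\]
For fixed $0<|\xi|\le2$, let $g=\widehat G(\xi,\cdot)$, so that $\|g\|_{C^\sigma}\les\|G\|_\sigma$. Then $\widehat v=-i\xi\,\mathcal Tg$, where $\mathcal Tg(t)=\int_0^\infty e^{i\tau\omega}g(t-\tau)\,d\tau$. For any compactly supported $g$ with $m$ continuous derivatives, integration by parts and $\xi/\omega=|\xi|^\gamma$ give
\begin{equation}\label{parts}
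-i\xi\,\mathcal Tg=|\xi|^\gamma\sum_{k<m}(i\omega)^{-k}g^{(k)}-i\xi(i\omega)^{-m}\mathcal Tg^{(m)} .
\end{equation}

\underline{\bf Proof of (i).} If $k\in K_\nu$, then $(k+1)\beta+\frac32\le\nu$, so $k+1<\sigma$. If $\sigma=0$, then $K_\nu=\emptyset$ and $|\widehat v|\les|\xi|\|G\|_0$, which suffices. Otherwise write $\sigma=m+\alpha$ with $0<\alpha\le1$; then every $k\in K_\nu$ satisfies $k<m$. With $\varphi=g^{(m)}$ and $h=\pi/|\omega|\les1$, we have
\[
2\mathcal T\varphi(t)=\int_0^\infty e^{i\tau\omega}\big(\varphi(t-\tau)-\varphi(t-\tau-h)\big)d\tau+\int_0^he^{i\tau\omega}\varphi(t-\tau)\,d\tau=O(h^\alpha\|G\|_\sigma).
\]
So the last term of \eqref{parts} is $O(|\xi|^{1+\sigma\beta}\|G\|_\sigma)$. A term with $k<m$ and $k\notin K_\nu$ is $O(|\xi|^{\gamma+k\beta}\|G\|_\sigma)$, and $\gamma+k\beta-\nu>-\frac12$ for such $k$. Hence $|E_\nu|\les|\xi|^{\epsilon-1/2}\|G\|_\sigma$ for some $\epsilon>0$. Continuity in $t$ follows by dominated convergence.

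\smallskip
\underline{\bf Proof of (ii).} From the definition, $\|\mathcal Tg\|_{C^\sigma(I)}\les\|G\|_\sigma$. Since $(\mathcal Tg)'=i\omega\mathcal Tg+g$, also $\|\mathcal Tg\|_{C^{\sigma+1}(I)}\les|\omega|\|G\|_\sigma$. Now $\sigma<\nu/\beta\le\sigma+1$, so \eqref{interp} yields
\[
\|\widehat v(\xi,\cdot)\|_{C^{\nu/\beta}(I)}\les|\xi|^{1-(\nu-\sigma\beta)}\|G\|_\sigma\les\|G\|_\sigma,\qquad|\xi|\le2 .
\]

\underline{\bf Proof of (iii).} Normalize $\|G\|_\sigma+\|G\|_{C(I;L^1_\theta)}=1$. By Lemma \ref{linear}(i), $\mathcal I$ maps $C(\R;Y_\theta)$ functions with our fixed time support boundedly into $C(I;Y_\theta)$. Let $T_{b,\lambda}$ be the multiplier with symbol $b(\xi/\lambda)$, $\lambda\le1$. Young's inequality and $\lanx^\theta\les\langle y\rangle^\theta+|x-y|^\theta$ give
\begin{equation}\label{young}
\|T_{b,\lambda}f\|_{L^2_\theta}\les\|b\|_{H^\theta}\lambda^{1/2}\big(\|f\|_{L^1_\theta}+\lambda^{-\theta}\|f\|_{L^1}\big).
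\end{equation}
In particular $\p_xG=\p_xP_2G\in C(\R;L^2_\theta)$. If $\sigma=0$, then $\gamma\theta<\frac32$. In that case $\p_xG\in C(\R;Y_\theta)$, and we are done.

Let $\sigma>0$. Choose $\eta\in C_0^\infty(\R)$ with $\int\eta=1$ and with vanishing moments of orders $1,\dots,\lceil\sigma\rceil$. Let $A_\lambda$ be convolution in time with $\lambda^{-\beta}\eta(\lambda^{-\beta}t)$. Put $G_1=A_1G$, and $G_\lambda=(A_\lambda-A_{2\lambda})G$ for $\lambda\le\frac12$. Then $G=\sum_\lambda G_\lambda$ in $C(\R;L^1)$, and for every $k\ge0$,
\[
\|\p_t^kG_\lambda\|_{C(\R;L^1)}\les\lambda^{(\sigma-k)\beta},\qquad\|\p_t^kG_\lambda\|_{C(\R;L^1_\theta)}\les\lambda^{-k\beta}.
\]
For $b\in H^\theta$, \eqref{young} then gives
\begin{equation}\label{piece}
\lambda^{1+k\beta}\|T_{b,\lambda}\p_t^kG_\lambda\|_{C(\R;L^2_\theta)}\les\lambda^{3/2}+\lambda^{3/2+\sigma\beta-\theta}.
\end{equation}
The right side is summable in $\lambda$, because $\theta<\gamma\theta<\sigma\beta+\frac32$.

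Decompose
\[
\p_xG=\sum_\lambda\p_xP_\lambda G_\lambda+\mathcal R,\qquad\mathcal R=\sum_\lambda\p_x(1-P_\lambda)G_\lambda .
\]
By \eqref{piece} with $b=i\xi p$ and $k=0$, the first series converges in $C(\R;L^2_\theta)$. Hence $\mathcal R\in C(\R;L^2_\theta)$. Moreover $|\widehat{\mathcal R}|\les|\xi|\sum_{\lambda\le|\xi|}\lambda^{\sigma\beta}\les|\xi|^{1+\sigma\beta}$, so $\mathcal R\in C(\R;Y_\theta)$. This controls $\mathcal I\mathcal R$.

For the remaining terms, fix an integer $m\ge\gamma\theta/\beta$ and set $b_k=|\xi|^\gamma(i\omega)^{-k}p$. We have $b_k\in H^\theta$ for all $k\ge0$. If $\gamma\notin2\mathbb N$, this follows from \eqref{homog} and $\theta<\gamma+\frac12$. If $\gamma\in2\mathbb N$, it holds because $|\xi|^\gamma=\xi^\gamma$ and $1/\omega=\xi^{\gamma-1}$ are polynomials. By \eqref{parts},
\[
\mathcal I\p_xP_\lambda G_\lambda=\sum_{k<m}\lambda^{\gamma+k\beta}T_{b_k,\lambda}\p_t^kG_\lambda+\mathcal I\mathcal R_\lambda,\qquad\mathcal R_\lambda=\lambda^{1+m\beta}T_{b_{m-1},\lambda}\p_t^mG_\lambda .
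\]
Since $\lambda^\gamma\le\lambda$, \eqref{piece} shows that the finite sums and the $\mathcal R_\lambda$ are summable over $\lambda$ in $C(\R;L^2_\theta)$. Finally, $|\xi|^{-\gamma\theta}b_{m-1}\in L^2$, and so
\[
\|D^{-\gamma\theta}\mathcal R_\lambda\|\les\lambda^{1+m\beta}\lambda^{1/2-\gamma\theta}\lambda^{(\sigma-m)\beta}=\lambda^{3/2+\sigma\beta-\gamma\theta}.
\]
This is summable too. Thus $\sum_\lambda\mathcal R_\lambda$ converges in $C(\R;Y_\theta)$, which completes the proof.
\end{proof}

We apply the lemma as follows. Suppose that $u$ solves \eqref{ramp} and that $G\in C^\sigma(I;L^1)$; for $\sigma=0$ this is automatic. Let $v$ be given by Lemma \ref{forced}, and put $w=u-v$. Then
\begin{equation}\label{weq}
w(t)=U(t-t_0)w(t_0)-\int_{t_0}^tU(t-\tau)\chi(1-P)(u\p_xu)\,d\tau .
\end{equation}
The integral has no spectrum in $(-1,1)$. Hence, for $0<\nu<\sigma\beta+\frac32$ and $|\xi|<1$,
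\begin{equation}\label{key}
\Lambda_\nu[u](t)=|\xi|^{-\nu}e^{i(t-t_0)\omega}\widehat w(\xi,t_0)+E_\nu(\xi,t).
\end{equation}

\subsection{Propagation of compatibility and of weights}

\begin{proposition}\label{propagation}
Let $\nu>0$, and let $u\in C(I;H^s)$ be a solution of \eqref{ramp} that is compatible of order $\nu$ at some $t_0\in I$. Then $Pu\in C^{\nu/\beta}(I;L^2)$, $G\in C^{\nu/\beta}(I;L^1)$, and $\Lambda_{\nu'}[u]\in C(I;L^2(-1,1))$ for $0<\nu'\le\nu$. The corresponding norms are bounded in terms of
\begin{equation}\label{size}
\|u\|_{C(I;H^s)}+\sum_{0\le j<\nu/\delta}\|\Lambda_{\nu-j\delta}[u](t_0)\|_{L^2(-1,1)} .
\end{equation}
In particular, $u$ is compatible of every order $\nu'\le\nu$ at every $t\in I$.
\end{proposition}

\begin{proof}
We use induction on $\lceil\nu/\delta\rceil$. Let $\sigma=\max\{\nu-\delta,0\}/\beta$. Then $G\in C^\sigma(I;L^1)$, trivially if $\nu\le\delta$ and by the induction hypothesis otherwise. We have $\sigma\beta<\nu\le\sigma\beta+\delta<\sigma\beta+\frac32$. By Lemma \ref{forced}(i), the derivatives in $\Lambda_\nu[u]$ exist. This uses only compatibility of order $\nu-\delta$, as claimed in the introduction.

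Taking $t=t_0$ in \eqref{key}, we find $w(t_0)\in\dot H^{-\nu}$. The assertion on $\Lambda_{\nu'}[u]$ then follows from \eqref{key} with $\nu'$ in place of $\nu$.

By \eqref{loweq}, $Pu(t)=v(t)+U(t-t_0)\psi$, where $\psi=Pu(t_0)-v(t_0)$. The function $\widehat\psi$ is supported in $[-2,2]$ and equals $\widehat w(\cdot,t_0)$ on $[-1,1]$. So $\psi\in\dot H^{-\nu}$. Since $\|e^{it\omega}\|_{C^{\nu/\beta}(I)}\les|\xi|^{-\nu}$ for $|\xi|\le2$, we get $U(t-t_0)\psi\in C^{\nu/\beta}(I;L^2)$. By Lemma \ref{forced}(ii), $v$ belongs to the same space, and therefore so does $Pu$. Lemma \ref{timereg} now gives $G\in C^{\nu/\beta}(I;L^1)$. Each step is quantitative.
\end{proof}

\begin{remark}\label{recursion}
Let $\chi=1$, let $\phi$ be compatible of order $\nu-\delta$, and let $k\in K_\nu$ with $k\le s$. Then $Pu$ has $k$ continuous time derivatives in $L^2$. The equation for $(1-P)u$ shows inductively that $\p_t^ju\in C(I;H^{s-j})$ for $j\le k$. Hence $\p_t^k(u^2)|_{t=0}=\sum_j\binom kj\phi_j\phi_{k-j}$, where
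\[
\phi_0=\phi,\qquad\phi_{j+1}=L\phi_j-\frac12\p_x\sum_{l=0}^j\binom jl\phi_l\phi_{j-l}.
\]
For $k>s$ one differentiates \eqref{loweq}, \eqref{flow} and \eqref{lagr} at $t=t_0=0$ instead.
\end{remark}

We will use the elementary bound
\begin{equation}\label{easy}
\|D^{-\nu}(u\p_xu)\|\les\|u^2\|_{L^1}+\|u^2\|_{H^1}\les\|u\|_{H^s}^2,\qquad0<\nu<\tfrac32 ,
\end{equation}
which follows by splitting into $|\xi|\le1$ and $|\xi|>1$.

\begin{proposition}\label{weights}
Let $0<\theta<\tm$, and let $u\in C(I;H^s)$ solve \eqref{ramp}. Suppose that $u$ is compatible of order $\nu=\gamma\theta$ at $t_0\in I$ and that $u(t_0)\in L^2_\theta$. Then $u\in C(I;L^2_\theta)$, with a bound depending only on \eqref{size} and $\|u(t_0)\|_{L^2_\theta}$.
\end{proposition}

\begin{proof}
By Proposition \ref{propagation}, the hypotheses also hold for every smaller weight. It is therefore enough to treat $\gamma\theta<\frac32$ and to pass from $\theta/2$ to $\theta$.

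If $\gamma\theta<\frac32$, set $v=0$, $w=u$ and $f=\chi u\p_xu$. Then $w(t_0)\in Y_\theta$, because $K_{\gamma\theta}=\emptyset$.

If instead $u\in C(I;L^2_{\theta/2})$ is known, then $G\in C(I;L^1_\theta)$. Also $G\in C^\sigma(I;L^1)$ with $\sigma=\gamma\theta/\beta$, by Proposition \ref{propagation}. Take $v$ from Lemma \ref{forced}, and set $w=u-v$ and $f=\chi(1-P)(u\p_xu)$. Lemma \ref{forced}(iii) gives $v\in C(I;L^2_\theta)$. Together with \eqref{key}, this gives $w(t_0)\in Y_\theta$.

In both cases $w(t)=U(t-t_0)w(t_0)-\int_{t_0}^tU(t-\tau)f\,d\tau$. We also have $\|D^{-\gamma\theta}f\|\les\|u\|_{H^s}^2$; in the first case this is \eqref{easy}. Since $\lanx_n\le2\langle y\rangle_n\langle x-y\rangle$, the operator $P$ is bounded on $L^2(\lanx_n^{2\theta}dx)$ uniformly in $n$. Hence
\[
\|\lanx_n^\theta f\|\les\|\p_xu\|_{L^\infty}\big(\|\lanx_n^\theta w\|+\|v\|_{L^2_\theta}\big).
\]
Lemma \ref{linear}(i) and Gronwall's inequality bound $\|\lanx_n^\theta w(t)\|$ uniformly in $t\in I$ and $n<\infty$. Letting $n\to\infty$, we see that $u$ is bounded in $L^2_\theta$. Then $f$ is bounded and weakly continuous in $Y_\theta$, hence Bochner integrable. The strong continuity of $U(t)$ on $Y_\theta$ gives $w\in C(I;Y_\theta)$.
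\end{proof}

\begin{proposition}\label{continuity}
Let $\chi=1$ and $\nu>0$, and let $\phi_n,\phi$ be compatible of order $\nu$. Suppose that $\phi_n\to\phi$ in $H^s$, and that $\Lambda_{\nu-j\delta}\phi_n\to\Lambda_{\nu-j\delta}\phi$ in $L^2(-1,1)$ for $0\le j<\nu/\delta$. Let $I\ni0$ be a compact subinterval of $I_\phi$. Then $\Lambda_{\nu'}[u_n]\to\Lambda_{\nu'}[u]$ in $C(I;L^2(-1,1))$ for $0<\nu'\le\nu$. If in addition $\phi_n\to\phi$ in $L^2_\theta$, where $0<\theta<\tm$ and $\gamma\theta\le\nu$, then $u_n\to u$ in $C(I;L^2_\theta)$.
\end{proposition}

\begin{proof}
By Lemma \ref{existence}, $u_n\to u$ in $C(I;H^s)$, so $G_n\to G$ in $C(I;L^1)$. By Proposition \ref{propagation}, $G_n$ is bounded in $C^{\nu/\beta}(I;L^1)$. Then \eqref{interp} gives $\|G_n-G\|_\sigma\to0$ for $\sigma=\max\{\nu-\delta,0\}/\beta$. We apply Lemma \ref{forced} with this $\sigma$ and use its linearity. The terms $E_{\nu'}$ converge, so \eqref{key} at $t=t_0=0$ shows that $w_n(0)\to w(0)$ in $L^2\cap\dot H^{-\nu}$. Using \eqref{key} again, we obtain the first assertion.

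Under the additional hypothesis, $u_n$ is bounded in $C(I;L^2_\theta)$ by Propositions \ref{propagation} and \ref{weights}. Since $\|G_n-G\|_{L^1_\theta}\les\|u_n-u\|\|u_n+u\|_{L^2_\theta}$, Lemma \ref{forced}(iii) gives $v_n\to v$ in $C(I;L^2_\theta)$. Consequently $w_n(0)\to w(0)$ in $Y_\theta$. Finally,
\begin{align*}
\|(1-P)(u_n\p_xu_n-u\p_xu)\|_{Y_\theta}&\les\|\p_xu_n\|_{L^\infty}\|u_n-u\|_{L^2_\theta}+\|\p_x(u_n-u)\|_{L^\infty}\|u\|_{L^2_\theta}\\
&\les\|w_n-w\|_{Y_\theta}+o(1),
\end{align*}
uniformly on $I$. Now \eqref{weq} and Gronwall's inequality give $w_n\to w$ in $C(I;Y_\theta)$.
\end{proof}

\subsection{Existence of compatible data}

\begin{proposition}\label{dense}
The set $H^\infty\cap\bigcap_{\theta<\tm}\M^s_\theta$ is dense in $H^s$.
\end{proposition}

\begin{proof}
It suffices to approximate $\psi\in\mathcal S_0$. For $\epsilon>0$, choose $\chi$ equal to $0$ near $t=-\epsilon$ and equal to $1$ near $t=0$. Let $u$ solve \eqref{ramp} with $u(-\epsilon)=\psi$. If $\epsilon$ is small, Lemma \ref{existence} shows that $u\in C([-\epsilon,0];H^\infty)$, with $\|u(t)\|_{H^{s+1}}\le2\|\psi\|_{H^{s+1}}$.

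Since $G$ vanishes near $t=-\epsilon$, we have $\Lambda_\nu[u](-\epsilon)=|\xi|^{-\nu}\widehat\psi\in L^2(-1,1)$ for every $\nu$. By Propositions \ref{propagation} and \ref{weights}, $u$ is compatible of every order at $t=0$, and $u(0)\in L^2_\theta$ for all $\theta<\tm$. Because $\chi=1$ near $t=0$, this says that $u(0)\in\M^s_\theta$ for all such $\theta$. Finally, Duhamel's formula gives
\[
\|u(0)-\psi\|_{H^s}\le\|U(\epsilon)\psi-\psi\|_{H^s}+C_s\epsilon\|\psi\|_{H^{s+1}}^2,
\]
with $C_s$ independent of $\chi$. The right side tends to $0$ with $\epsilon$.
\end{proof}

\section{Unique continuation principles}\label{unique}

In this section $\chi=1$. We first show that decay at two times forces compatibility. No decay is assumed at the intermediate times.

\begin{proposition}\label{twotimes}
Let $0<\theta<\tm$, and let $u\in C(I;H^s)$ be a solution. If $u(t_1),u(t_2)\in L^2_\theta$ with $t_1\ne t_2$, then $u$ is compatible of order $\gamma\theta$ at every time in $I$.
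\end{proposition}

\begin{proof}
By Proposition \ref{propagation}, it is enough to prove compatibility at $t_1$.

Suppose first that $\gamma\theta<\frac32$. By \eqref{easy}, $U(t_2-t_1)u(t_1)-u(t_2)\in L^2\cap\dot H^{-\gamma\theta}$. Lemma \ref{linear}(ii) gives $u(t_1)\in\dot H^{-\gamma\theta}$, which is the claim in this range.

Now suppose that the proposition holds for $\theta_0$, and let $\theta<\tm$ satisfy
\[
\theta_0<\theta\le\min\{2\theta_0,\ \theta_0+\delta/\gamma\}.
\]
Then $u$ is compatible of order $\gamma\theta_0$, and hence of order $\gamma\theta-\delta$. Proposition \ref{propagation} gives $G\in C^\sigma(I;L^1)$ with $\sigma=\gamma\theta_0/\beta$. Proposition \ref{weights} gives $u\in C(I;L^2_{\theta_0})$, so that $G\in C(I;L^1_\theta)$. Since $\gamma\theta<\sigma\beta+\frac32$, Lemma \ref{forced}(iii) shows that $v\in C(I;L^2_\theta)$. Therefore $w(t_1),w(t_2)\in L^2_\theta$.

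By \eqref{weq}, $U(t_2-t_1)w(t_1)-w(t_2)$ has no spectrum in $(-1,1)$. Lemma \ref{linear}(ii) yields $w(t_1)\in\dot H^{-\gamma\theta}$, and \eqref{key} yields $\Lambda_{\gamma\theta}[u](t_1)\in L^2(-1,1)$. So the proposition holds for $\theta$. Any $\theta<\tm$ is reached after finitely many steps.
\end{proof}

If $\phi\in L^2_1$, then
\begin{equation}\label{lip}
\big|\widehat{\phi^2}(\xi)-\|\phi\|^2\big|\le|\xi|\,\|x\phi\|\|\phi\| .
\end{equation}
Since $K_{\gamma+1/2}=\{0\}$, it follows that every $\phi\in L^2_1$ that is compatible of order $\gamma+\frac12$ satisfies
\begin{equation}\label{critical}
\int_{-1}^1\Big|\widehat\phi(\xi)-\tfrac12\|\phi\|^2|\xi|^\gamma\Big|^2\frac{d\xi}{|\xi|^{2\gamma+1}}<\infty .
\end{equation}

\begin{lemma}\label{singular}
Suppose $\gamma\notin2\mathbb N$. If $\phi\in L^2_{\gamma+1/2}$ satisfies \eqref{critical}, then $\phi=0$.
\end{lemma}

\begin{proof}
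Fix an integer $m>\gamma+\frac12$, and let $\Delta_h^m$ be the $m$-th forward difference with step $h$. By Plancherel's theorem,
\begin{equation}\label{besov}
\int_0^\infty\|\Delta_h^m\widehat\phi\|^2\frac{dh}{h^{2\gamma+2}}\les\|\phi\|_{L^2_{\gamma+1/2}}^2 .
\end{equation}
The function $\Psi=\Delta_1^m|\cdot|^\gamma$ is not identically zero. Otherwise $\Delta_h^m|\cdot|^\gamma=0$ for all $h>0$ by scaling, and $|\xi|^\gamma$ would be a polynomial. Choose a compact interval $Z$ that contains no integer and on which $\Psi\ne0$. With $c=\frac12\|\phi\|^2$ and $e=\widehat\phi-c|\cdot|^\gamma$, we have
\[
ch^\gamma\Psi(z)=\Delta_h^m\widehat\phi(hz)-\sum_{j=0}^m(-1)^{m-j}\binom mje(h(z+j)).
\]
For small $h_0$, each term on the right belongs to $L^2((0,h_0)\times Z;h^{-2\gamma-1}dh\,dz)$. This follows from \eqref{besov} for the first term and from \eqref{critical} for the others. The left side belongs to that space only if $c=0$.
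\end{proof}

\subsection{Proof of Theorem \ref{thmZ}}

\underline{\bf Assume that $r\le\theta<\theta_c$.} For $0<\nu\le\gamma\theta$ we have $K_\nu=\emptyset$, so $\Lambda_\nu\phi=|\xi|^{-\nu}\widehat\phi$. Thus $H^s_{a,\theta}$ is exactly the set of data compatible of order $\gamma\theta$. Well-posedness follows from Lemma \ref{existence} and Propositions \ref{propagation}, \ref{weights} and \ref{continuity}, the last two being used with the weight $r$ if $r>0$. The identification of the two spaces is Lemma \ref{samespace}.

\smallskip
\underline{\bf Assume that $\theta\ge\theta_c$.} Let $\nu=\gamma+\frac12\le\gamma\theta$. We show that if $\phi$ and $u(t)$ lie in $\dot H^{-\nu}$ for some $t\ne0$, then $\phi=0$. Since $\phi$ is compatible of order $\gamma$, we may use \eqref{key} with $\sigma=\gamma/\beta$. It gives $\Lambda_\nu[u](t)-e^{it\omega}\Lambda_\nu[u](0)\in L^2(-1,1)$. As $K_\nu=\{0\}$, our assumption then implies
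\[
\int_{-1}^1\big|\widehat G(\xi,t)-e^{it\omega(\xi)}\widehat G(\xi,0)\big|^2\frac{d\xi}{|\xi|}<\infty .
\]
By mass conservation, $\widehat G(\xi,t)$ and $\widehat G(\xi,0)$ both tend to $\frac12\|\phi\|^2$ as $\xi\to0$. On the other hand, the set $\{0<\xi<\epsilon:\cos(t\xi^{-\beta})\le0\}$ has infinite measure with respect to $d\xi/\xi$ for every $\epsilon>0$. Hence $\phi=0$. Every nonzero solution with datum in $Z^{a,\theta}_{s,r}$ therefore leaves that space at once.

\smallskip
\underline{\bf Assume that $\theta<\theta_c$ and $r>\theta$.} If $r<\theta_c$, let $\widehat\phi=|\xi|^{\gamma r-1/2}p$. Then $\phi\in Z^{a,\theta}_{s,r}$ by \eqref{homog}, but $\phi\notin\dot H^{-\gamma r}$. If $r\ge\theta_c$, take any nonzero $\phi\in\mathcal S_0$; it violates \eqref{critical}. In both cases $\phi$ is not compatible of order $\gamma\min\{r,\theta_c\}$. By Proposition \ref{twotimes}, $u(t)\notin L^2_r$ for all $t\ne0$.\qed

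\subsection{Proof of Proposition \ref{ucp}}

Since $\theta_c<\tm$, Proposition \ref{twotimes} shows that $u(t_2)$ is compatible of order $\gamma\theta_c=\gamma+\frac12$. So $u(t_2)$ satisfies \eqref{critical}. By Lemma \ref{singular}, $u(t_2)=0$, and mass conservation gives $u\equiv0$.

The exponent $\tm$ cannot be lowered, by Propositions \ref{dense} and \ref{weights}. To see that $\theta_c$ cannot be lowered, take $0\ne u(t_2)\in\mathcal S_0$. By Theorem \ref{thmZ}, $u(t)\in L^2_\theta$ for all $\theta<\theta_c$ and all $t$ in the lifespan.\qed

\subsection{Proof of Theorem \ref{main}}

\underline{\bf Parts (i)--(iii) when $\theta<\tm$.} Proposition \ref{weights} shows that (c) implies (b), and (b) clearly implies (a). If (a) holds, then $\phi$ is compatible of order $\gamma\theta$ by Proposition \ref{twotimes}. Proposition \ref{weights} with $t_0=t_1$ then gives $\phi\in L^2_\theta$, so (c) holds. Part (ii) follows from Lemma \ref{existence} and Propositions \ref{propagation}, \ref{weights} and \ref{continuity}. The density statement is Proposition \ref{dense}.

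\smallskip
\underline{\bf Parts (i)--(iii) when $\theta\ge\tm$.} Here $\gamma\notin2\mathbb N$. Each of (a) and (b) forces $\phi=0$, by Proposition \ref{ucp}. If $\phi\in\M^s_\theta$, then $\phi$ is compatible of order $\gamma+\frac12\le\gamma\theta$. It therefore satisfies \eqref{critical}, and $\phi=0$ by Lemma \ref{singular}. Thus $\M^s_\theta=\{0\}$, and (i) and (ii) hold trivially.

\smallskip
\underline{\bf Part (iv).} Let $\phi\in H^s\cap L^2_\theta$. If $\theta<\theta_c$, both conditions say that $\phi\in\dot H^{-\gamma\theta}$. If $\theta\ge\tm$, both say that $\phi=0$, by (iii) and Lemma \ref{singular}. So let $\theta_c\le\theta<\tm$. We claim that
\begin{equation}\label{range}
\gamma\theta-\gamma-\tfrac12<\min\{1,2\beta\}.
\end{equation}
If $\gamma\le\frac32$, then $\theta<\gamma+\frac12$, and the left side is less than $\beta(\gamma+\frac12)\le2\beta\le1$. If $\gamma>\frac32$, then $\theta<1+\frac3{2\gamma}$ by hypothesis, and the left side is less than $1<2\beta$. This proves \eqref{range}. In particular $K_\nu\subset\{0,1\}$ for $\nu\le\gamma\theta$.

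Either of the two conditions implies $\phi\in\dot H^{-\gamma}$. By Theorem \ref{thmZ}, $u$ is then continuous in $\dot H^{-\gamma}$. Hence $Lu$ and $\p_tu$ are continuous in $L^2$, and $\frac12\p_t\widehat{u^2}(\cdot,0)$ is the Fourier transform of $\phi\,\p_tu(0)$. It vanishes at $\xi=0$ by mass conservation, and it is Lipschitz because $x\phi\in L^2$. Combining this with \eqref{lip}, we get for $0<\nu\le\gamma\theta$
\[
\Lambda_\nu\phi-|\xi|^{-\nu}\Big(\widehat\phi-\tfrac12\|\phi\|^2|\xi|^\gamma\Big)=
\begin{cases}O(|\xi|^{\gamma-\nu}),&\nu<\gamma+\frac12,\\ O(|\xi|^{\gamma+1-\nu}),&\nu\ge\gamma+\frac12.\end{cases}
\]
By \eqref{range}, the right side is in $L^2(-1,1)$ in both cases. So compatibility of order $\gamma\theta$ is equivalent to \eqref{explicit}.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{existence}]
We use the energy method and the Bona--Smith argument \cite{BS}. The only point that needs care is that $Lu$ may fail to be in $L^2$.

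\underline{\bf (i) Energy estimates.} Suppose $z,f\in C(I;L^2)$ and $\p_tz=Lz+f$ in Duhamel's sense. Then $U(-t)z\in C^1(I;L^2)$. As $U(t)$ is unitary, $\frac d{dt}\|z\|^2=2(f,z)_{L^2}$. Moreover, $U(t)$ commutes with $J^m=(1-\p_x^2)^{m/2}$. So the dispersion does not contribute to any energy identity. We recall the Kato--Ponce inequalities \cite{KP}, valid for $m>0$:
\begin{align*}
\|J^m(fg)-fJ^mg\|&\les\|\p_xf\|_{L^\infty}\|J^{m-1}g\|+\|J^mf\|\|g\|_{L^\infty},\\
\|J^m(fg)\|&\les\|f\|_{L^\infty}\|J^mg\|+\|J^mf\|\|g\|_{L^\infty}.
\end{align*}
For solutions $u,\widetilde u\in C(I;H^\infty)$ and $z=u-\widetilde u$, they give, with constants independent of $\chi$,
\begin{align}
\big|\tfrac d{dt}\|u\|_{H^m}\big|&\les\|\p_xu\|_{L^\infty}\|u\|_{H^m},\label{E1}\\
\big|\tfrac d{dt}\|z\|\big|&\les(\|\p_xu\|_{L^\infty}+\|\p_x\widetilde u\|_{L^\infty})\|z\|,\label{E2}\\
\big|\tfrac d{dt}\|z\|_{H^s}\big|&\les(\|u\|_{H^s}+\|\widetilde u\|_{H^s})\|z\|_{H^s}+\|\widetilde u\|_{H^{s+1}}\|z\|_{H^{s-1}}.\label{E3}
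\end{align}
Mass conservation and \eqref{E2} hold for all $H^s$ solutions. This proves uniqueness.

\underline{\bf (ii) Smooth data.} Let $\phi\in H^\infty$, and let $\Pi_n$ be the projection onto the frequencies $n^{-1}\le|\xi|\le n$. The problem
\[
\p_tu_n=Lu_n-\chi\Pi_n(u_n\p_xu_n),\qquad u_n(t_0)=\Pi_n\phi,
\]
is an ordinary differential equation in $\Pi_nL^2$, and \eqref{E1} applies to it. Hence, for $|t-t_0|\le c_s\|\phi\|_{H^s}^{-1}$, we have $\|u_n\|_{H^s}\le2\|\phi\|_{H^s}$ and $\|u_n\|_{H^m}\les\|\phi\|_{H^m}$ for all $m$. The function $u_n$ solves \eqref{ramp} up to an error of $L^2$ norm at most $n^{-1}\|u_n^2\|_{H^2}$. By \eqref{E2} with this error added, $u_n$ is Cauchy in $L^2$, uniformly in time. By interpolation it is Cauchy in every $H^m$, and its limit is a solution.

\underline{\bf (iii) General data.} For $\phi\in H^s$, let $u^\epsilon$ be the solution with datum $P_{1/\epsilon}\phi$. On the same time interval, \eqref{E1} and \eqref{E2} give $\|u^\epsilon\|_{H^{s+1}}=O(\epsilon^{-1})$ and $\|u^{\epsilon'}-u^\epsilon\|=o(\epsilon^s)$ for $\epsilon'<\epsilon$. By interpolation, $\|u^{\epsilon'}-u^\epsilon\|_{H^{s-1}}=o(\epsilon)$. Then \eqref{E3} shows that $u^\epsilon$ converges in $H^s$, uniformly in time and uniformly for $\phi$ in compact subsets of $H^s$. This gives existence. For fixed $\epsilon$, $u^\epsilon$ depends continuously on $\phi$, by \eqref{E2} and interpolation, so continuous dependence follows as well. Persistence of $H^m$ regularity follows from \eqref{E1} and the local theory in $H^m$. The statements on the maximal lifespan follow by iteration.
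\end{proof}

\begin{proof}[Proof of Proposition \ref{inflation}]
Fix $n\ge1$. The space $\mathcal S_0$ is dense in $H^{3/2}$, and $H^{3/2}$ does not embed in $W^{1,\infty}$. So there is $\psi\in\mathcal S_0$ with $\|\psi\|_{H^{3/2}}\le1/n$ and $\min\psi'\le-n$. Let $V$ solve the Burgers equation $\p_tV+V\p_xV=0$ with datum $\psi$. By the method of characteristics, $V\in C([0,T_*);H^\infty)$ with $T_*=|\min\psi'|^{-1}\le1/n$, and
\[
\|\p_xV(t)\|^2=\int\frac{\psi'(y)^2}{1+t\psi'(y)}\,dy .
\]
The function $1+T_*\psi'$ vanishes at least to second order at a minimum point of $\psi'$. By Fatou's lemma, the integral tends to infinity as $t\uparrow T_*$. Since $s\ge1$ and $\|V(t)\|$ is constant, there is $T<T_*$ with $\|D^sV(T)\|>n$.

For $\mu>0$, let $V^\mu$ solve $\p_tV^\mu=\mu LV^\mu-V^\mu\p_xV^\mu$ with datum $\psi$. The proof of Lemma \ref{existence} applies unchanged to this equation. Let $W^\mu$ be the projection of $V$ onto $|\xi|\ge\mu^{1/(2\beta)}$. As $\mu\to0$, we have $W^\mu\to V$ in $C([0,T];H^3)$ and $\|\mu LW^\mu\|_{H^2}\le\mu^{1/2}\|V\|_{H^2}$. Thus $W^\mu$ solves the equation of $V^\mu$ up to an error that tends to $0$ in $C([0,T];H^2)$. For $z=V^\mu-W^\mu$, the computation behind \eqref{E3} gives
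\[
\tfrac d{dt}\|z\|_{H^2}\les(\|V\|_{H^3}+\|z\|_{H^2})\|z\|_{H^2}+o(1),\qquad\|z(0)\|_{H^2}=o(1).
\]
By a continuity argument, $V^\mu$ exists on $[0,T]$ for small $\mu$ and converges to $V$ in $C([0,T];H^2)$.

Now let $0<\epsilon<1$, $A=\epsilon^{s-3/2}\ge1$ and $\mu=\epsilon^\beta/A$. The function
\[
u(x,t)=\epsilon A\,V^\mu(x/\epsilon,At)
\]
solves the equation in \eqref{ivp}, and $\|D^su(t)\|=\|D^sV^\mu(At)\|$. Its datum lies in $\mathcal S_0$ and satisfies $\|D^su(0)\|\le1/n$ and
\[
\|u(0)\|+\||x|^ru(0)\|+\|D^{-\gamma\theta}u(0)\|\le C(\psi)\epsilon^s .
\]
For $\epsilon$ small enough, $\|u(0)\|_{Z^{a,\theta}_{s,r}}\les1/n$, while $\|D^su(T/A)\|>n$ and $T/A\le1/n$. We take $\phi_n=u(0)$ and $t_n=T/A$.
\end{proof}

\end{document}
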